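# Almost Sure Extinction and Survival for Stochastic Fast Diffusion Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the fast diffusion equation with exponent $r\in(0,1)$ and linear multiplicative noise on a bounded domain of $\mathbb R^d$. We prove that bounded solutions die out in finite time almost surely, for every Hölder continuous noise, if and only if $r\ge (d-2)/d$. Below this exponent the noise can keep the solution alive forever, and in high dimensions this happens for noise of any prescribed finite order of differentiability. We also treat two models of self-organized criticality, in all dimensions and for noise of any size. In the Zhang model the extinction time is exponentially integrable, with an optimal noise-independent rate. In the Bak–Tang–Wiesenfeld model with Hölder continuous noise it has moments of all orders.

*AMS subject classification:* 60H15, 35K67.
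*Keywords:* Extinction, survival, fast diffusion equation, self-organized criticality.

## 1 Introduction

Continuum models of self-organized criticality lead to singular diffusions with random forcing. On a bounded open set $\mathcal O\subset\mathbb R^d$, with Dirichlet boundary conditions, we study
$$dX_t-\Delta\Psi(X_t)\,dt\ni\sum_k f_kX_t\,d\beta_k(t),\quad X_0=x,\qquad \Psi(s)=|s|^r\operatorname{sgn}(s)+\theta s. \tag{1.1}$$
Here $r\in[0,1)$, $\theta\ge0$, $\operatorname{sgn}(0)=[-1,1]$, and the $\beta_k$ are independent Brownian motions. For $r=0$ and $x\ge0$ this is the Bak–Tang–Wiesenfeld (BTW) model if $\theta=0$ and the Zhang model if $\theta>0$. For $r>0=\theta$ it is the fast diffusion equation.

The state space is $H=H^{-1}(\mathcal O)$. We always assume that $f=(f_k)$ is a bounded measurable map into $\ell^2$ and satisfies the usual Lipschitz condition
$$\sum_k\|f_kx\|_H^2\le2\rho_3\|x\|_H^2,\qquad x\in L^2. \tag{1.2}$$
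Let $\tau_0=\inf\{t\ge0:X_t=0\}$. Without noise, $\tau_0<\infty$ for all bounded data. We ask whether $\mathbb P(\tau_0<\infty)=1$ when noise is present.

Barbu, Da Prato and Röckner [2, 3, 4] obtained extinction with positive probability for small data, and Barbu and Röckner [5] proved asymptotic extinction for the BTW model. Röckner and Wang [11] derived general criteria from an Itô inequality for the $H$-norm. If $\rho_3<\theta\lambda_1$, where $\lambda_1$ is the first eigenvalue, their Theorem 2.1 gives some exponential moments of $\tau_0$. If $\theta=0$, it requires $r>\frac{d-2}{d+2}$ and gives extinction with positive probability for small data.

For $\theta=0$, probability one is known when the noise has a large component in the direction of the solution, for instance when the $f_k$ are constant; see [11, Theorem 2.2] and Hong, Li and Liu [9]. Fan, Hong and Liu [7] treat evolution inclusions with a special form of linear noise. For space-dependent noise the strongest result we know is due to Gess [8]. He proved almost sure extinction for the BTW model with finitely many $f_k\in C^2$, under an additional integrability hypothesis on the noise, and he points out that his method does not cover $r>0$.

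Our main result (Theorem 3.1) answers the question for Hölder continuous $f$:

> $\mathbb P(\tau_0<\infty)=1$ for all Hölder continuous $f$ and all bounded $x$ if and only if $\theta>0$, or $r=0$, or $r\ge\frac{d-2}d$.

The exponent $\frac{d-2}{d}$ is the classical threshold for $L^1$–$L^\infty$ smoothing [12], but without noise it is no obstacle to extinction of bounded solutions. We prove more in each regime.

1. If $\theta>0$, then $\mathbb Ee^{\beta\tau_0}<\infty$ for every $\beta<\theta\lambda_1$ and every $\rho_3$. The constant $\theta\lambda_1$ is optimal.
2. If $r>0$ and $r>\frac{d-2}d$, no continuity of $f$ is needed.
3. In the BTW model $\tau_0$ has all moments. Infinitely many modes are allowed, and the additional hypothesis of [8] is not needed.
4. If $f$ is $\alpha$-Hölder, extinction is almost sure when $d(1-r)<2+2\alpha$. For $d\le3$ and the noise of [2], this covers all $r\in[0,1)$.
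5. For every $r\in(0,1)$ and every $m$, almost sure extinction fails in high dimensions for a noise with $\sum_k\|f_k\|_{C^m}<\infty$.

The first three results also hold for fractional Laplacians. Unlike [11], we assume throughout that the underlying measure is finite.

Some cases remain open. Our counterexamples use infinitely many localized modes. They do not decide the question for finitely many smooth modes, or for the eigenfunction noise of [11], outside the ranges covered by our extinction results. We also leave open the case $r=\frac{d-2}d$ with merely bounded $f$.

Section 2 contains a general criterion, which adds the evolution of the total mass to the framework of [11]. Subsections 3.1–3.3 contain the extinction results for (1.1), and Subsections 3.4 and 3.5 the counterexamples.

## 2 A general criterion

Let $(E,\mathscr B,\mu)$ be a finite measure space and $L$ a self-adjoint operator on $L^2(\mu)$ whose spectrum has infimum $\lambda_1>0$. We assume that $P_t=e^{-tL}$ is sub-Markovian and that, for some $d>0$,
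$$\|P_t\|_{1\to\infty}\le Ct^{-d/2},\qquad t>0. \tag{2.1}$$
Then $\|P_t\|_{1\to\infty}\le Ce^{-\lambda_1t}$ for $t\ge1$, so (2.1) also holds for every larger $d$. An example is $L=(-\Delta)^{\gamma}$, $\gamma\in(0,1]$, on a bounded open subset of $\mathbb R^n$, with $d=n/\gamma$.

Let $(\mathcal E,\mathbb D)$ be the Dirichlet form of $L$, let $H$ be the dual of $\mathbb D$ with pairing $\langle\cdot,\cdot\rangle$, and put $J_\varepsilon=(1+\varepsilon L)^{-1}$. For $s\ge0$ we read $s^0$ as $1_{\{s>0\}}$. The letter $M$ denotes continuous local martingales, and $c,C$ denote positive constants. All may change from line to line.

Let $X$ be a continuous adapted process in $H$, for a filtration satisfying the usual conditions. Fix $r\in[0,1)$, $\rho_1>0$ and $\rho_2,\rho_3\ge0$. The first of our two conditions is taken from [11].

**(H1)** $X_t\in L^2(\mu)$ for a.e. $t$, and $y_t=\|X_t\|_H^2$ is a semimartingale with
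$$dy_t\le2(\rho_3y_t-D_t)\,dt+dM_t,\qquad D_t=\rho_1\|X_t\|_{1+r}^{1+r}+\rho_2\|X_t\|_2^2.$$

**(H2)** $\langle X_t,u\rangle\ge0$ for $0\le u\in\mathbb D$. Moreover, for every $h\in\mathcal D(L)$ with $0\le Lh\in L^\infty(\mu)$, the process
$$\langle X_t,h\rangle+\int_0^t\mu\big((\rho_1X_s^r+\rho_2X_s)Lh\big)\,ds$$
is a supermartingale.

By (H1), $e^{-2\rho_3t}y_t$ is a nonnegative local supermartingale, so $X_t=0$ for $t\ge\tau_0$.

The functions $J_\varepsilon1$ are admissible in (H2) and increase to $1$ as $\varepsilon\downarrow0$. Hence the mass $m_t=\sup_\varepsilon\langle X_t,J_\varepsilon1\rangle$ equals $\|X_t\|_1$ whenever $X_t$ is a function. If $\mathbb Em_0<\infty$, it is a supermartingale with lower semicontinuous paths. The maximal inequality, and (H2) with $h=L^{-1}1$ (cf. [5]), give
$$\mathbb P\Big(\sup_{s\ge t}m_s>K\Big)\le\frac{\mathbb Em_t}K,\qquad \mathbb E\int_0^\infty I_s\,ds\le C\,\mathbb Em_0,\quad\text{where } I_s=\mu(X_s^r). \tag{2.2}$$

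**Remark 2.1.** Consider $dX+L\Psi(X)\,dt\ni\sum_kB_k(X)\,d\beta_k$, where $\sum_k\|B_k(x)\|_H^2\le2\rho_3\|x\|_H^2$ and $su\ge\rho_1|s|^{1+r}+\rho_2s^2$ for $u\in\Psi(s)$. As in [11], a *solution* is a continuous adapted process $X$ in $H$, together with a progressively measurable $\eta\in\Psi(X)$, such that $X,\eta\in L^2([0,T]\times\Omega\times E)$ for all $T$ and
$$d\langle X_t,h\rangle=-\mu(\eta_tLh)\,dt+\sum_k\langle B_k(X_t),h\rangle\,d\beta_k,\qquad h\in\mathcal D(L).$$
Itô's formula for the $H$-norm gives (H1). If $X,\eta\ge0$, then (H2) follows directly from the definition.

**Theorem 2.1.** *Assume (H1), (H2) and $\mathbb Em_0<\infty$.*

1. *If $\rho_2>0$, then $\mathbb Ee^{\beta\tau_0}\le C_\beta(1+\mathbb Em_0)$ for every $\beta<\rho_2\lambda_1$.*
2. *If $r>0$ and $d(1-r)<2$, then $\mathbb P(\tau_0>t)\le C(1+\mathbb Em_0)t^{-\kappa}$ for some $\kappa>0$.*

The next lemma shows that the drift dominates any noise once the mass is small.

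**Lemma 2.2.** *Let $s\in(0,1)$ and $d(1-s)<2$. For small $a>0$,*
$$\|x\|_H^{2(1\pm a)}\le C\|x\|_1^{1-s\pm2a}\|x\|_{1+s}^{1+s},\qquad x\in L^2(\mu).$$

*Proof.* Let $q>1$ satisfy $\frac12<\frac1q<\frac12+\frac1d$. The Riesz–Thorin theorem gives
$$\|x\|_H^2=\int_0^\infty\mu(xP_tx)\,dt\le\|x\|_q^2\int_0^\infty\|P_t\|_{1\to\infty}^{2/q-1}\,dt\le C\|x\|_q^2.$$
For small $a$ we may take $\frac1q=1-\frac s{2(1\pm a)}$. It remains to use $\|x\|_q\le\|x\|_1^{1-\vartheta}\|x\|_{1+s}^\vartheta$ with $\vartheta=\frac{1+s}{2(1\pm a)}<1$. ∎

*Proof of Theorem 2.1.* In case (2) apply the lemma with $s=r$. In case (1) apply it with $s\in(r,1)$ close to $1$, and use $|x|^{1+s}\le|x|^{1+r}+x^2$. In both cases
$$w(y_t)\le\omega(m_t)D_t,\qquad w(y)=y^{1-a}+y^{1+a},\qquad\omega(m)=C(m^{1-s-2a}+m^{1-s+2a}),$$
with all exponents positive. The function $F(y)=\int_0^ydu/w(u)$ is bounded, increasing and concave. Therefore
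$$dF(y_t)\le b_t\,dt+dM_t\quad(t<\tau_0),\qquad b_t=\frac{2(\rho_3y_t-D_t)}{w(y_t)}\le\rho_3-\frac2{\omega(m_t)}. \tag{2.3}$$

(1) Let $0<\lambda<\lambda_1$. The function $h=\int_0^\infty e^{\lambda t}P_t1\,dt$ is bounded and $Lh=1+\lambda h$. By (H2), the function $\Lambda(t)=\mathbb E[m_t+\lambda\langle X_t,h\rangle]$ satisfies
$$\Lambda(t)+\lambda\rho_2\int_u^t\Lambda(v)\,dv\le\Lambda(u),\qquad u\le t.$$
Hence $\mathbb Em_t\le Ce^{-\lambda\rho_2t}\,\mathbb Em_0$.

Take $\varepsilon$ with $\rho_3\omega(\varepsilon)\le1$, and let $\zeta=\tau_0\wedge\inf\{u\ge t:m_u>\varepsilon\}$. By (2.3) and localization,
$$\mathbb E[(\zeta-u)^+\mid\mathscr F_u]\le F(\infty)\,\omega(\varepsilon),\qquad u\ge t.$$
Markov's inequality on successive intervals of length $2F(\infty)\omega(\varepsilon)$ gives $\mathbb P(\zeta>t+1)\le2e^{-c/\omega(\varepsilon)}$. For large $t$, choose $\varepsilon=t^{-N}$ with $N$ so large that $\omega(\varepsilon)\le Ct^{-2}$. By (2.2),
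$$\mathbb P(\tau_0>t+1)\le2e^{-ct^2}+Ct^Ne^{-\lambda\rho_2t}\,\mathbb Em_0 .$$
This proves (1), because $\lambda<\lambda_1$ was arbitrary.

(2) Let $K\ge1$, $\zeta_K=\inf\{t:m_t>K\}$ and $t<\tau_0\wedge\zeta_K$. If $D_t\ge2\rho_3y_t$, then $b_t\le-1/\omega(K)$. Otherwise
$$2y_t\le w(y_t)\le2\rho_3\omega(m_t)y_t .$$
This forces $m_t\ge c$, and it bounds $y_t$, hence $D_t$, by a constant times a power of $K$. Hölder's inequality $m_t\le I_t^r(D_t/\rho_1)^{1-r}$ then gives $I_t\ge cK^{-N'}$ for some $N'$.

In both cases $b_t\le-1/\omega(K)+CK^{N'}I_t$. By (2.2) and (2.3), $\mathbb E(\tau_0\wedge\zeta_K)\le CK^N(1+\mathbb Em_0)$ for some $N$. Thus
$$\mathbb P(\tau_0>t)\le K^{-1}\mathbb Em_0+Ct^{-1}K^N(1+\mathbb Em_0).$$
For $t\ge1$ take $K=t^{1/(N+1)}$. ∎

## 3 Applications to equations with linear multiplicative noise

With $L$ as in Section 2, $\Psi$ as in (1.1) and $f$ satisfying (1.2), consider
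$$dX_t+L\Psi(X_t)\,dt\ni\sum_kf_kX_t\,d\beta_k,\qquad X_0=x\in L^\infty(\mu). \tag{3.1}$$
We write $\sigma=|f|_{\ell^2}$ and $V_t=\sum_kf_k\beta_k(t)-\frac t2\sigma^2$. Hölder continuity of $f$ refers to the $\ell^2$-norm.

**Theorem 3.1.** *Let $L=-\Delta$ on a nonempty bounded open set $\mathcal O\subset\mathbb R^d$. The following are equivalent.*

- (a) *$\mathbb P(\tau_0<\infty)=1$ for all bounded $x$ and all Hölder continuous $f$ satisfying (1.2).*
- (b) *$\theta>0$, or $r=0$, or $r\ge\frac{d-2}d$.*

The implication (b)⇒(a) follows from Corollary 3.3 and Theorems 3.4 and 3.5. The converse is Theorem 3.7. We first collect the properties of solutions that we need.

**Proposition 3.2.** *Equation (3.1) has a unique solution, and $|X|$ is dominated by the solution starting from $|x|$. For $x\ge0$, $T<\infty$ and $2\le p<\infty$ the following hold.*

- (a) *$X,\eta\ge0$ and $\mathbb E\sup_{t\le T}\|X_t\|_2^2+\sup_{t\le T}\mathbb E\|X_t\|_p^p<\infty$.*
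- (b) *If $r>0$, then $X,\eta\in L^2([0,T]\times\Omega;\mathbb D)$.*
- (c) *If $r=\theta=0$, then $X_t\le X_se^{V_t-V_s}$ a.s. for $s\le t$, and $m_t+\int_0^t\mathcal E(\eta_s,\eta_s)\,ds$ is a continuous supermartingale.*

*Proof.* Uniqueness follows from monotonicity, (1.2) and Itô's formula for the $H$-norm.

Let $\Psi_\varepsilon$, $\varepsilon\le1$, be the Yosida approximation of $\Psi$. It is odd, Lipschitz and concave on $[0,\infty)$, and $|\Psi_\varepsilon(s)|\le C(1+|s|)$. Put $L_\varepsilon=LJ_\varepsilon=(1-J_\varepsilon)/\varepsilon$ and $\mathcal E_\varepsilon(u,v)=\mu(vL_\varepsilon u)$. If $j_\varepsilon$ is the symmetric measure on $E\times E$ representing $J_\varepsilon$, then
$$\mathcal E_\varepsilon(u,v)=\frac1{2\varepsilon}\int(u(\xi)-u(\xi'))(v(\xi)-v(\xi'))\,dj_\varepsilon+\frac1\varepsilon\mu\big(uv(1-J_\varepsilon1)\big).$$
By the spectral theorem,
$$\mathcal E(J_\varepsilon u,J_\varepsilon u)+\varepsilon^{-1}\|u-J_\varepsilon u\|_2^2=\mathcal E_\varepsilon(u,u). \tag{3.2}$$

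Let $X^\varepsilon$ solve (3.1) with $L_\varepsilon,\Psi_\varepsilon$ in place of $L,\Psi$, and put $\eta^\varepsilon=\Psi_\varepsilon(X^\varepsilon)$. This equation has Lipschitz coefficients in $L^2(\mu)$, and the scalar Itô formula applies at $\mu$-a.e. point. If $R$ is the difference of two solutions, the drift of $\|R^+\|_2^2$ is at most $C_\varepsilon\|R^+\|_2^2$. So the equation preserves order.

For even convex $\Phi$ with Lipschitz derivative,
$$d\mu(\Phi(X^\varepsilon))+\mathcal E_\varepsilon(\eta^\varepsilon,\Phi'(X^\varepsilon))\,dt=\tfrac12\mu\big(\sigma^2(X^\varepsilon)^2\Phi''(X^\varepsilon)\big)\,dt+dM_t, \tag{3.3}$$
and the $\mathcal E_\varepsilon$-term is nonnegative. Take $\Phi(0)=0$ and $\Phi''(s)=(|s|\wedge n)^{p-2}$, and let $n\to\infty$. Gronwall's lemma and the Burkholder–Davis–Gundy inequality give the bounds in (a), uniformly in $\varepsilon$. Taking $\Phi'=\Psi_\varepsilon$ and using $s^2\Psi_\varepsilon'(s)\le s\Psi_\varepsilon(s)$ gives
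$$\mathbb E\int_0^T\mathcal E_\varepsilon(\eta^\varepsilon,\eta^\varepsilon)\,dt\le C.$$
By (3.2), $J_\varepsilon\eta^\varepsilon$ is bounded in $L^2([0,T]\times\Omega;\mathbb D)$ and $\eta^\varepsilon-J_\varepsilon\eta^\varepsilon\to0$ in $L^2$.

The drift of $\|X^\varepsilon-X^{\delta}\|_H^2$ is at most
$$-2\mu\big((J_\varepsilon\eta^\varepsilon-J_\delta\eta^\delta)(X^\varepsilon-X^\delta)\big)+2\rho_3\|X^\varepsilon-X^\delta\|_H^2 ,$$
and monotonicity gives $(\eta^\varepsilon-\eta^\delta)(X^\varepsilon-X^\delta)\ge(\eta^\varepsilon-\eta^\delta)(\varepsilon\eta^\varepsilon-\delta\eta^\delta)$. Hence $X^\varepsilon$ converges to some $X$ in $L^2(\Omega;C([0,T];H))$.

Along a subsequence, $J_\varepsilon\eta^\varepsilon\to\eta$ weakly in $L^2([0,T]\times\Omega;\mathbb D)$. Therefore $\mathbb E\int_0^T\mu(\eta^\varepsilon X^\varepsilon)\,dt\to\mathbb E\int_0^T\mu(\eta X)\,dt$, and maximal monotonicity yields $\eta\in\Psi(X)$. So $X$ is the solution. Order and the bounds in (a) pass to the limit.

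(b) For $r>0$ we have $\Psi_\varepsilon'(s)\ge c/(1+s^2)$. Thus
$$(\Psi_\varepsilon(u)-\Psi_\varepsilon(v))(u+u^3-v-v^3)\ge c(u-v)^2,\qquad u,v\ge0.$$
The estimates from (3.3) with $p=2$ and $p=4$ therefore bound $\mathbb E\int_0^T\mathcal E_\varepsilon(X^\varepsilon,X^\varepsilon)\,dt$. Now use (3.2).

(c) Here $\Psi_\varepsilon(u)=\min(u/\varepsilon,1)$ for $u\ge0$. Let $R_t=X_t^\varepsilon-X_s^\varepsilon e^{V_t-V_s}$. On $\{R_t>\varepsilon\}$ we have $\eta_t^\varepsilon=1$, so $L_\varepsilon\eta_t^\varepsilon\ge0$ there. Itô's formula and Gronwall's lemma give $\mathbb E\|(R_t-\varepsilon)^+\|_2^2\le C\varepsilon^2$. Weak convergence proves the first claim.

For the second, use (3.3) with $\Phi(u)=\int_0^u\Psi_\varepsilon$, which satisfies $|\Phi(u)-u|\le\varepsilon$ and $u^2\Phi''(u)\le\varepsilon$. Integrate over $[s,t]$ and over an event in $\mathscr F_s$, and use (3.2) and weak lower semicontinuity. Finally, $m$ is continuous because $X$ is weakly continuous in $L^2(\mu)$, by (a). ∎

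From now on we may assume $x\ge0$. Then (H1) and (H2) hold with $\rho_1=1$ and $\rho_2=\theta$.

We shall twice use a standard bound for a Brownian motion $B$ and a Lipschitz path $\psi$ with $\psi(0)=0$:
$$\mathbb P\Big(\sup_{u\le t}|B_u-\psi(u)|\le b\Big)\ge\exp\Big(-\frac12\int_0^t\dot\psi^2\,du-\frac{2t}{b^2}\Big). \tag{3.4}$$
It follows from the Cameron–Martin formula, symmetry, and $\mathbb P(\sup_{u\le t}|B_u|\le b)\ge e^{-\pi^2t/(8b^2)}$.

### 3.1 Extinction for noise of arbitrary size

**Corollary 3.3.** *If $r>0$ and $d(1-r)<2$, then $\mathbb P(\tau_0<\infty)=1$. If $\theta>0$, then $\mathbb Ee^{\beta\tau_0}<\infty$ for every $\beta<\theta\lambda_1$. For every $\beta>\theta\lambda_1>0$ this expectation is infinite for some constant $f$ and $x$.*

*Proof.* The first two assertions follow from Theorem 2.1.

For the last, let $a=\theta\lambda_1$ and take the single mode $f_1=\sqrt{2a}$. Let $e_1\ge0$ be an eigenfunction for $\lambda_1$, and put $z_t=\mu(e_1X_t)$. Since $\lambda_1\eta\le(a+\varepsilon)X+C_\varepsilon$,
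$$\frac{z_t}{G_t}\ge z_0-C_\varepsilon\int_0^t\frac{ds}{G_s},\qquad G_t=e^{\sqrt{2a}\,\beta_1(t)-(2a+\varepsilon)t}.$$
For large $b$, (3.4) shows that the event $\{G_s\ge e^{\varepsilon s-b}\text{ for all }s\le t\}$ has probability at least $e^{-(a+\varepsilon)^2t/a-\varepsilon t}$. On this event $\tau_0>t$, provided $z_0>C_\varepsilon e^b/\varepsilon$. Take $\varepsilon$ small and $x$ large. ∎

### 3.2 Moments of $\tau_0$ in the BTW model

**Theorem 3.4.** *Let $r=\theta=0$. Suppose that for some $\nu\ge0$ and all $\varepsilon\le1$, the set $f(E)\subset\ell^2$ can be covered by $C\varepsilon^{-\nu}$ sets of diameter $\varepsilon$. Then $\mathbb E\tau_0^N<\infty$ for every $N$.*

The covering condition holds if there are finitely many modes, and also if $f$ is Hölder continuous on a bounded Euclidean set. Pathwise versions of the two estimates in Proposition 3.2(c) appear in [8]. The new step is an iteration showing that the support shrinks faster than any power of $t$.

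*Proof.* We first show that for $t\ge1$, $b\ge0$ and $1\le p<\infty$,
$$\mathbb E\|1_{\{\sigma^2\ge b\}}e^{V_t}\|_p^{1/4}\le Ct^{\nu/2}e^{-bt/16}. \tag{3.5}$$
Partition $\{\sigma^2\ge b\}$ into at most $Ct^{\nu/2}$ sets $E_i$ with $\operatorname{diam}f(E_i)\le t^{-1/2}$. Let $b_i=\inf_{E_i}\sigma^2$, and choose $u_i\in f(E_i)$ with $|u_i|^2\le b_i+1/t$. By the Cauchy–Schwarz inequality,
$$\mathbb E\|1_{E_i}e^{V_t}\|_p^{1/4}\le e^{-b_it/8}\big(\mathbb Ee^{u_i\cdot\beta(t)/2}\big)^{1/2}\big(\mathbb E\|1_{E_i}e^{(f-u_i)\cdot\beta(t)}\|_p^{1/2}\big)^{1/2}\le Ce^{-b_it/16}.$$
Summing over $i$ gives (3.5).

We may assume $d>2$. Then (2.1) implies the Sobolev inequality $\|u\|_{2d/(d-2)}^2\le C\mathcal E(u,u)$; see [6]. Put $v_t=\mu(X_t>0)$ and $\gamma=1-2/d$. Since $\eta=1$ on $\{X>0\}$, we have $\mathcal E(\eta_t,\eta_t)\ge cv_t^\gamma$. By Proposition 3.2(c), $v_t\le v_s$ a.s. for $s\le t$, and $m_t+c\int_0^tv_s^\gamma\,ds$ is a supermartingale. As $v$ is bounded, conditioning on $\mathscr F_t$ gives
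$$\mathbb Ev_{2t}\le C\,\mathbb E\min(1,m_t/t). \tag{3.6}$$

Suppose that $\mathbb Ev_t=O(t^{-a})$ for some $a\ge0$. Split $m_t=m_t'+m_t''$, where $m_t''$ is the mass in $S=\{\sigma^2<A\log t/t\}$. For large $A$, (3.5) gives $\mathbb E\min(1,m_t')=O(t^{-a-1})$.

Let $s=\varepsilon t$. We have $X_t\le\|x\|_\infty1_{\{X_s>0\}}e^{V_t}$, and $e^{V}$ is a martingale at each point. Hölder's inequality on $\Omega\times E$ gives
$$\mathbb Em_t''\le C\,\mathbb E\mu\big(1_{\{X_s>0\}}1_Se^{V_s}\big)\le C(\mathbb Ev_s)^{1-1/p}\,t^{(p-1)\varepsilon A/2}.$$
Choosing $p$ large and then $\varepsilon$ small makes this $O(t^{-a+1/2})$. So both sides of (3.6) are $O(t^{-a-1/2})$. By induction they decay faster than every power of $t$.

Finally, choose $p$ with $\kappa=\gamma p/(p-1)<1$. Hölder's inequality gives $v_t^\gamma\ge(m_t/\|X_t\|_p)^\kappa$ for $t<\tau_0$. The Doob–Meyer decomposition of $m$ and Itô's formula for $m^{1-\kappa}$ yield
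$$\mathbb E\Big[\int_t^\infty1_{\{s<\tau_0\}}\|X_s\|_p^{-\kappa}\,ds\,\Big|\,\mathscr F_t\Big]\le Cm_t^{1-\kappa}.$$
If $\tau_0>t+1$ and $\int_t^{t+1}\|X_s\|_p^{1/4}\,ds\le R$, the integral on the left is at least $R^{-4\kappa}$ by Jensen's inequality. Together with (3.5) for $b=0$, this gives
$$\mathbb P(\tau_0>t+1)\le Ct^{\nu/2}R^{-1}+\mathbb P(m_t>\delta)+CR^{4\kappa}\delta^{1-\kappa}.$$
Take first $R$ and then $1/\delta$ to be large powers of $t$. ∎

### 3.3 Extinction with probability 1 at and below the critical exponent

In the rest of the paper $L=-\Delta$ on $\mathcal O\subset\mathbb R^d$, $d\ge3$, $\theta=0$ and $r>0$. Integrals without a differential are taken in space.

**Theorem 3.5.** *Let $f$ be $\alpha$-Hölder continuous, $\alpha\in(0,1]$. If $d(1-r)<2+2\alpha$, or if $\inf\sigma>0$, then $\mathbb P(\tau_0<\infty)=1$.*

By Proposition 3.2(b), the Itô calculus for $H_0^1\subset L^2\subset H^{-1}$ applies to $X$ (see e.g. [10]). In particular $X$ is continuous in $L^2$.

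We use this calculus in the following form. Suppose $Y\ge0$ and $Z$ have paths in $L^2_{\rm loc}(H_0^1)$, and $dY=(\Delta Z+bY)\,dt+\sum_kg_kY\,d\beta_k$ with $b$ and $|g|$ bounded. Then
$$\begin{aligned}d\int\phi\,\Phi(Y)={}&\int\Big[-\nabla Z\cdot\nabla(\phi\,\Phi'(Y))+\phi\,bY\Phi'(Y)+\tfrac12\phi|g|^2Y^2\Phi''(Y)\Big]\,dt\\&+\sum_k\int\phi\,g_kY\Phi'(Y)\,d\beta_k.\end{aligned} \tag{3.7}$$
Here $\phi\ge0$ is Lipschitz, $\Phi''$ is bounded and continuous, and either $\Phi'(0)=0$ or $\phi$ has compact support. To verify (3.7), apply the scalar formula to $J_\varepsilon Y$ and let $\varepsilon\to0$. For $Y=X$ it extends to $\Phi(s)=s^p$, $p\ge3$, by truncation of $\Phi''$, monotone convergence and Proposition 3.2(a).

The idea of the proof is to cover $\{\sigma>0\}$ by balls on which $f$ is almost constant. On such a ball the noise decreases small powers of the local $L^p$-norm.

*Proof of Theorem 3.5.* Put $p_*=d(1-r)/2$ and $2^*=2d/(d-2)$.

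*Step 1: a local inequality.* Let $p\ge3$ and $s=p+r-1$. Given $0\le\chi\le1$ with $|\nabla\chi|\le1/\delta$, put $\phi=\chi^{dp}$ and $g=\phi^{1/2}X^{s/2}$. The Young and Sobolev inequalities give
$$-p\int\nabla X^r\cdot\nabla(\phi X^{p-1})\le-2c\|g\|_{2^*}^2+C\delta^{-2}\int\chi^{dp-2}X^s.$$
The last term is absent when $\chi=1$. Splitting according to whether $\chi^dX>A$, we get
$$\int\chi^{dp-2}X^s\le(m_t/A)^{2/d}\|g\|_{2^*}^2+A^{p-1}I_t.$$
Fix $K\ge1$ and let $\zeta_K=\inf\{t:m_t>K\}$. Taking for $A$ a large multiple of $K\delta^{-d}$, we obtain
$$-p\int\nabla X^r\cdot\nabla(\phi X^{p-1})\le-c\|g\|_{2^*}^2+C_K\delta^{-2-d(p-1)}I_t,\qquad t<\zeta_K. \tag{3.8}$$

*Step 2: a covering.* Under the first assumption, choose $q$ with $\max(1,p_*)<q<1+\alpha$. Then $b=\alpha d/(q-1)>d$. Choose $p>\max(3,q)$ with $(b-d)(p-1)-2>d$. If instead $\inf\sigma>0$, take any $q>\max(1,p_*)$ and $p>\max(3,q)$, and define $b$ by the same formula. With $\vartheta=\frac{q-1}{p-1}$, Hölder's inequality gives, for measurable $S\subset\mathcal O$,
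$$\int_S\sigma^dX^q\le m_t^{1-\vartheta}\Big(\int_S\sigma^{b(p-1)/\alpha}X^p\Big)^\vartheta. \tag{3.9}$$

Fix $\varepsilon_0\le\frac13$ such that
$$(p-1)(1+\varepsilon_0)^2\le(p-\tfrac12)(1-\varepsilon_0)^2-\tfrac14.$$
In each set $\{2^{-n}<\sigma\le2^{1-n}\}$ choose a maximal $c_02^{-n/\alpha}$-separated family of points. Around each point take the ball of radius $c_02^{-n/\alpha}$. List all these balls as $B_i=B(\xi_i,\delta_i)$, and put $\sigma_i=\sigma(\xi_i)$. They cover $\{\sigma>0\}$. For small $c_0$,
$$|f-f(\xi_i)|\le\varepsilon_0\sigma_i\quad\text{on }2B_i\cap\mathcal O. \tag{3.10}$$

Write $i\sim j$ if $2B_i\cap2B_j\cap\mathcal O\ne\emptyset$. Then $\sigma_i\le2\sigma_j$, so the radii are comparable. By separation, each index has at most $N_0$ such neighbours, itself included. There are at most $C\delta^{-d}$ balls of a given radius $\delta$, so
$$\sum_i\delta_i^{(b-d)(p-1)-2}<\infty. \tag{3.11}$$
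If $\inf\sigma>0$, the family is finite and (3.11) is trivial.

*Step 3: a Lyapunov function.* Let $\chi_i$ be a cutoff as in Step 1, with $\delta=\delta_i$, equal to $1$ on $B_i$ and to $0$ outside $2B_i$. For a constant $\Gamma$ to be chosen, put
$$U_i=\Gamma\delta_i^{b(p-1)}\int\phi_iX^p,\qquad F(u)=(1+u)^{1/(2p)}-1.$$
By (3.10), the Itô correction in $dU_i$ is at most $\frac{p(p-1)}2(1+\varepsilon_0)^2\sigma_i^2U_i\,dt$, and
$$d\langle U_i\rangle\ge p^2(1-\varepsilon_0)^2\sigma_i^2U_i^2\,dt.$$
So for $t<\zeta_K$, (3.8) bounds the drift of $F(U_i)$ by
$$\sigma_i^2\Lambda(U_i)-cF'(U_i)\Gamma\delta_i^{b(p-1)}\|g_i\|_{2^*}^2+C_K\Gamma\delta_i^{(b-d)(p-1)-2}I_t, \tag{3.12}$$
where
$$\Lambda(u)=\frac p2\,uF'(u)\Big(\frac p{1+u}-\frac14\Big).$$
We have $\Lambda(u)\le p^2\min(1,uF'(u))$ and $\Lambda(u)\to-\infty$ as $u\to\infty$. Choose $R$ with $\Lambda\le-4p^2N_0$ on $(R,\infty)$, and call $j$ *high* if $U_j>R$. Then the sum of $\sigma_i^2\Lambda(U_i)$ over all $i$ with a high neighbour is nonpositive.

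If $i$ has no high neighbour, then
$$\int_{2B_i\cap\mathcal O}\sigma^{b(p-1)/\alpha}X^p\le CR/\Gamma.$$
Since $q>p_*$, (3.9) shows that $\int_{2B_i\cap\mathcal O}\sigma^dX^{p_*}$ is as small as we wish, uniformly in such $i$, once $\Gamma=\Gamma(K)$ is large. Moreover,
$$\sigma_i^2\int\phi_iX^p\le4\|g_i\|_{2^*}^2\Big(\int_{2B_i\cap\mathcal O}\sigma^dX^{p_*}\Big)^{2/d}.$$
So for these $i$ the second term of (3.12) absorbs the first.

We may sum over $i$, by (3.11) and Proposition 3.2(a). This gives
$$\sum_iF(U_i(t))\le C+C\int_0^tI_u\,du+M_t,\qquad t\le\zeta_K,$$
where $M$ is a martingale and $C$ depends on $K$ and $x$. By (2.2), the stopped martingale is bounded below by an integrable random variable. It is therefore a.s. bounded. Thus $\sum_iF(U_i)$, and hence $\sum_iU_i$, is a.s. bounded on $[0,\zeta_K)$. Using (3.9) and letting $K\to\infty$, we obtain
$$\sup_{t\ge0}\int\sigma^dX_t^q<\infty\quad\text{a.s.} \tag{3.13}$$

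*Step 4: extinction.* Now take $\chi=1$ and $g=X^{s/2}$. Then
$$d\|X\|_p^p\le\Big(-c\|g\|_{2^*}^2+p^2\int\sigma^2X^p\Big)dt+dM_t, \tag{3.14}$$
and $\|g\|_{2^*}^2\ge c\|X\|_p^s$ because $p\ge p_*$. For every $A>0$,
$$\int\sigma^2X^p\le CA^{p-r}I_t+\|g\|_{2^*}^2\Big(A^{p_*-q}\int\sigma^dX^q\Big)^{2/d}.$$
Stop when the integral in (3.13) exceeds a given level, and take $A$ large. By (2.2), $\int\|X_t\|_p^s\,dt$ up to this stopping time has finite expectation. By (3.13), it follows that $\inf_t\|X_t\|_p=0$ a.s.

By (3.14) and concavity, $z=\|X\|_p^{1-r}$ satisfies $dz\le(Cz-c)\,dt+dM_t$ before $\tau_0$. While $0<z<z_*=c/(2C)$, the drift is at most $-c/2$. So after reaching a level $\varepsilon<z_*$, the process leaves $(0,z_*)$ in finite time, and it leaves at $z_*$ with probability at most $\varepsilon/z_*$. Let $\varepsilon\to0$. ∎

**Corollary 3.6.** *Let $\mathcal O$ be smooth and $d\in\{1,2,3\}$. As in [2], let $f_k=\mu_ke_k$, where $(e_k,\lambda_k)$ are the Dirichlet eigenpairs and $\sum_k\mu_k^2\lambda_k^2<\infty$. Then $\mathbb P(\tau_0<\infty)=1$ for all $r\in[0,1)$ and all bounded $x$.*

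*Proof.* We have $\|e_k\|_{C^{1/2}}+\|\nabla e_k\|_3\le C\|e_k\|_{H^2}\le C\lambda_k$. So (1.2) holds and $f$ is $\frac12$-Hölder. Use Theorem 3.4 if $r=0$, Corollary 3.3 if $r>0$ and $d\le2$, and Theorem 3.5 otherwise. ∎

### 3.4 Survival below the critical exponent

**Theorem 3.7.** *Let $0<r<\frac{d-2}d$ and $\varepsilon>0$. There are $f_k\in C_c^\infty(\mathcal O)$ and $0\le x\in C_c^\infty(\mathcal O)$ such that $f$ is Hölder continuous, (1.2) holds with $\rho_3\le\varepsilon$, and $\mathbb P(\tau_0=\infty)\ge1-\varepsilon$.*

We place independent noises on a tree of cubes. With probability about $e^{-T/2}$, the noise of a cube multiplies the solution there by $e^{T/2}$. Diffusion passes the new height to about $e^{p_*T/2}$ subcubes, on which the old noise vanishes. Since $p_*=d(1-r)/2>1$, the number of successful cubes grows. We now make this precise.

*Proof.* Let $T$ be large. Constants are independent of $T$ unless indicated. Put
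$$\ell=\log T,\qquad\vartheta=\frac1{T\ell},\qquad a=\vartheta^{1/d},\qquad n=\lceil e^{(1-r)T/4}\rceil,\qquad K=n^d\ge e^{p_*T/2}.$$

*Step 1: the noise.* Start from a cube of side $\delta_0$ whose closed double lies in $\mathcal O$, and put $\delta_j=(a/2n)^j\delta_0$. Given a cube $Q_v$ of generation $j$, with side $\delta_j$ and centre $\xi_v$, divide the concentric cube $\frac12Q_v$ into $K$ equal cells $C_w$. The *children* of $Q_v$ are the cubes $Q_w=aC_w$ concentric with these cells. Thus $|Q_w|=\vartheta|C_w|$, and the disjoint cubes $2Q_w$ have total volume $\vartheta|Q_v|$.

Fix $\chi\in C_c^\infty((-1,1)^d)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]^d$. Put $\chi_v=\chi((\cdot-\xi_v)/\delta_j)$ and
$$f_v=\sigma_j\Big(\chi_v-\sum_{w\text{ child of }v}\chi_w\Big),\qquad\sigma_j=2^{-j}\sigma_0.$$
Each cube has its own Brownian motion $\beta_v$. We have $0\le f_v\le\sigma_j$, and at each point at most two of the $f_v$ are nonzero. On $Q_v$, only $f_v$ and the modes of the descendants of $v$ can be nonzero.

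The modes of generation $j$ form an $\ell^2$-valued map bounded by $\sigma_j$, with Lipschitz constant $C\sigma_j/\delta_{j+1}$. Summing over $j$ shows that $f$ is Hölder continuous with exponent $\log2/\log(2n/a)$.

Also $\|f_v\|_\infty+\|\nabla f_v\|_d\le C_T\sigma_0$. For any finite family $u_v\in H_0^1$, the Sobolev inequality gives
$$\Big\|\nabla\sum_vf_vu_v\Big\|_2^2\le2\sum_v\|\nabla(f_vu_v)\|_2^2\le C_T\sigma_0^2\sum_v\|\nabla u_v\|_2^2.$$
By duality, (1.2) holds with $\rho_3\le C_T\sigma_0^2$. No estimate below depends on $\sigma_0$, so we may choose it last.

Define heights $A_j$ by
$$A_j^{1-r}\delta_j^2\sigma_j^2=T^{-3/4}.$$
Then $A_{j+1}/A_j=(4n/a)^{2/(1-r)}=e^{T/2+o(T)}$. Put $\varepsilon_0=2^{-d}/192$. Call a cube $Q_v$ of generation $j$ *loaded* at time $t$ if
$$|Q_v\cap\{X_t<A_j\}|\le\varepsilon_0|Q_v|.$$
This condition on $X_t$ is closed in $L^2$.

*Step 2: an inequality on one cube.* Let $Q_v$ be loaded at a stopping time $S$. We use the time variable $u=\sigma_j^2(t-S)\in[0,T']$, where $T'=T+T/\ell$. Put
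$$B_u=\sigma_j(\beta_v(t)-\beta_v(S)),\qquad G_u=e^{B_u-u/2},\qquad Y=\frac X{A_jG}.$$
With $\tilde f_k=f_k-\sigma_j1_{\{k=v\}}$, the product rule gives
$$dY=\big[(A_jG)^{r-1}\Delta Y^r-\sigma_j\tilde f_vY\big]\,dt+\sum_k\tilde f_kY\,d\beta_k.$$
On $Q_v$ we have $|\tilde f|\le2\sigma_j$, and $\tilde f$ vanishes there outside the cubes $2Q_w$.

Apply (3.7) with $\Phi(y)=(1-y)_+^3$ and $\phi=\chi(2(\cdot-\xi_v)/\delta_j)$. The term containing $\nabla\phi$ is
$$-\int\Phi'(Y)\nabla Y^r\cdot\nabla\phi=\int\Big(\int_0^{Y^r}\Phi'(z^{1/r})\,dz\Big)\Delta\phi\le C\delta_j^{d-2}.$$
Define
$$Z_u=\delta_j^{-d}\int\phi\,\Phi(Y),\qquad\mathcal D_u=r\delta_j^{2-d}\int\phi\,\Phi''(Y)Y^{r-1}|\nabla Y|^2,\qquad k_u=T^{3/4}G_u^{r-1}.$$
Since $y\Phi'(y)$ and $y^2\Phi''(y)$ are bounded and $Z_0\le\varepsilon_0$, we obtain
$$Z_u+\int_0^uk_s\mathcal D_s\,ds\le\varepsilon_0+C\int_0^uk_s\,ds+C\vartheta u+M_u^v,\qquad d\langle M^v\rangle\le C\vartheta^2\,du. \tag{3.15}$$
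The martingale $M^v$ involves only the Brownian motions of $v$ and its descendants.

Put $b=\log\ell$ and $h_*=b+\log(4A_{j+1}/A_j)$. Let $h$ be piecewise linear with
$$h(0)=0,\qquad h(T^{-4/5})=\frac{2\ell}{1-r},\qquad h(T)=h(T')=h_*.$$
Consider the events
$$E_v=\Big\{\sup_{u\le T'}|\log G_u-h(u)|\le b\Big\},\qquad F_v=\Big\{\sup_{u\le T'}M_u^v\ge\varepsilon_0\Big\}.$$
The three pieces of $h$ contribute $O(\ell^2T^{4/5})$, $T/2+o(T)$ and $T/(8\ell)$ to $\frac12\int(\dot h+\frac12)^2\,du$. So by (3.4), the number $p_0=\mathbb P(E_v\mid\mathscr F_S)$ satisfies
$$p_0\ge e^{-T/2-o(T)},\qquad\text{hence } p_0K\to\infty\ \text{ as }T\to\infty. \tag{3.16}$$

On $E_v$ we have $\int_0^{T'}k_u\,du\le\ell T^{3/4}(T^{-4/5}+2T^{-1})\to0$. Also $\vartheta T'\to0$. For large $T$, (3.15) therefore gives
$$Z_u+\int_0^uk_s\mathcal D_s\,ds\le3\varepsilon_0\quad\text{for all }u\le T',\ \text{ on }E_v\setminus F_v. \tag{3.17}$$

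*Step 3: loading the children.* We claim that on $E_v\setminus F_v$, at least $K/2$ children are loaded at each time in a subset of $[T,T']$ of relative measure at least $\frac12$.

For $u\in[T,T']$, the definition of $E_v$ gives
$$G_u\ge4A_{j+1}/A_j,\qquad k_u\ge cT^{3/4}\ell^{-2}(a/n)^2.$$
Let $g=\min(1,(2-4Y)_+)$. Then $g=1$ wherever $X<A_{j+1}$, and $g\le8\Phi(Y)$. Moreover,
$$\mathcal D_u\ge c\,\delta_j^{2-d}\int_{\frac12Q_v}|\nabla g|^2.$$
By (3.17), the mean of $g$ on $\frac12Q_v$ is at most $\frac18$. So its mean exceeds $\frac12$ on at most $K/4$ cells.

Suppose fewer than $K/2$ children are loaded at time $u$. Then there are at least $K/4$ cells $C_w$ on which $g$ has mean at most $\frac12$, and on which $g=1$ on a set of measure at least $\varepsilon_0\vartheta|C_w|$. On each of them the Poincaré inequality gives
$$\int_{C_w}|\nabla g|^2\ge c(n/\delta_j)^2\vartheta|C_w|.$$
Hence $\mathcal D_u\ge c\vartheta n^2$. Since $d\ge3$,
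$$k_u\mathcal D_u\ge cT^{3/4}\ell^{-2}\vartheta^{1+2/d}\ge cT^{-11/12}\ell^{-4}.$$
By (3.17), such times have total length at most $CT^{11/12}\ell^4$. For large $T$ this is less than $\frac12(T'-T)$, which proves the claim.

*Step 4: many cubes.* Suppose that an $\mathscr F_S$-measurable family of $N$ cubes of generation $j$ is loaded at time $S$. In this step all probabilities are conditional on $\mathscr F_S$.

The events $E_v$ are independent. By Chebyshev's inequality, fewer than $p_0N/2$ of them occur with probability at most $4/(p_0N)$.

The martingales $M^v$ are pairwise orthogonal. Stop each one when it reaches $\varepsilon_0$, and apply the exponential martingale inequality to a sum of $i$ of them. This shows that any $i$ given events $F_v$ occur together with probability at most $q_0^i$, where
$$q_0=\exp\big(-c/(\vartheta^2T')\big)\le e^{-cT\ell^2/2}.$$
Take $i=\lceil p_0N/4\rceil$. By (3.16), for large $T$ the probability that at least $i$ of the $F_v$ occur is at most
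$$\binom Niq_0^i\le(4eq_0/p_0)^i\le2^{-i}\le\frac4{p_0N}.$$

Thus, with probability at least $1-8/(p_0N)$, the event $E_v\setminus F_v$ occurs for at least $p_0N/4$ cubes. Averaging Step 3 over $u$, we then find a time $u\in[T,T']$ at which at least $p_0KN/16\ge2N$ cubes of generation $j+1$ are loaded. The first such time is a stopping time and is attained, because $X$ is continuous in $L^2$.

*Step 5: conclusion.* Take $x\ge A_1$ on the initial cube. Then all $K$ cubes of generation $1$ are loaded at time $0$. We iterate Step 4 with $N=2^{j-1}K$. The iteration continues forever with probability at least $1-16/(p_0K)$. Its $j$th stage lasts at least $T/\sigma_j^2$, so on this event $X_t\ne0$ at arbitrarily large times. Hence $\tau_0=\infty$ there, and (3.16) completes the proof. ∎

### 3.5 Survival for differentiable noise in high dimensions

The Hölder exponent in Theorem 3.7 is small. By Theorem 3.5 this is unavoidable when $r$ is close to $\frac{d-2}d$. In high dimensions, however, no fixed order of smoothness restores extinction.

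**Theorem 3.8.** *Let $r\in(0,1)$, $m\ge2$ and $\varepsilon>0$. If $d\ge d_0(r,m,\varepsilon)$, there are $f_k\in C_c^\infty(\mathcal O)$ and $0\le x\in C_c^\infty(\mathcal O)$ such that $\sum_k\|f_k\|_{C^m}<\infty$ and $\mathbb P(\tau_0=\infty)\ge1-\varepsilon$.*

For such noise (1.2) holds, and $V$ has continuous paths in $C^2(\overline{\mathcal O})$. We need a pathwise comparison principle. The choice of weight in its proof is borrowed from [8].

**Lemma 3.9.** *Assume $\sum_k\|f_k\|_{C^2}<\infty$. Almost surely, the following holds. Let $D\Subset\mathcal O$ be a ball, $s<s'$ and $U_t=V_t-V_s$. Let $\psi\ge0$ be Lipschitz on $[s,s']\times D$ and satisfy, for a.e. $t$ and in the sense of distributions on $D$,*
$$\partial_t\psi^{1/r}\le e^{-U}\Delta(e^{rU}\psi). \tag{3.18}$$
*Suppose that $e^U\psi^{1/r}\le X$ holds on $D$ at time $s$, and outside a fixed compact subset of $D$ at all times in $[s,s']$. Then it holds on $D$ at all these times.*

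*Proof.* By the product rule, $Y=e^{-U}X$ satisfies $\partial_tY=e^{-U}\Delta(e^{rU}Y^r)$ in $L^2(s,s';H^{-1})$. Put
$$z=\psi-Y^r,\qquad S_n(z)=\min(nz_+,1),\qquad\Phi_n(\psi,y)=\int_y^\infty S_n(\psi-u^r)\,du.$$
The function $\Phi_n$ is convex in $y$. As $n\to\infty$, it converges boundedly to $(\psi^{1/r}-y)_+$, and $\partial_\psi\Phi_n$ converges boundedly to $\frac1r\psi^{1/r-1}1_{\{y^r<\psi\}}$.

Let $0<\varphi\in C^2(\overline D)$. Difference quotients in time and convexity, as in [1], give
$$\frac d{dt}\int_D\varphi\,\Phi_n(\psi,Y)\le\int_D\varphi\,\partial_\psi\Phi_n\,\partial_t\psi-\langle\partial_tY,\varphi S_n(z)\rangle.$$
By (3.18), the right side is at most $\langle\Delta(e^{rU}z),e^{-U}\varphi S_n(z)\rangle$, up to an error tending to zero in $L^1(dt)$. Integrate by parts and discard the nonpositive term containing $S_n'(z)|\nabla z|^2$. Since $zS_n'(z)\to0$ boundedly, the limit is
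$$\frac d{dt}\int_D\varphi\,(\psi^{1/r}-Y)_+\le\int_De^{rU}z_+\,\Delta(e^{-U}\varphi).$$
Take $\varphi=e^{U_{t_0}}(C-|\xi|^2)$ with $C$ large. The right side is then nonpositive on a time interval starting at $t_0$, whose length does not depend on $t_0\in[s,s']$. Finitely many such intervals cover $[s,s']$. ∎

*Proof of Theorem 3.8.* *Step 1: the noise.* An integer $K$ will be chosen independently of $d$, and then $d\ge2K$ will be large.

Let $0\le\chi\le1$ be smooth and radial, with a profile independent of $d$. We require $\chi=1$ on $\{\frac14\le|\xi|\le1\}$ and $\operatorname{supp}\chi\subset\{\frac15\le|\xi|\le2\}$. Then $|\nabla\chi|\le C$ and $|\Delta\chi|\le Cd$ with an absolute constant $C$.

Start from a ball $B(\xi_\emptyset,2\delta_0)\Subset\mathcal O$, and put $\delta_j=100^{-j}\delta_0$. A node $v$ of generation $j$ has $2K$ children, centred at $\xi_v+\delta_j\mathbf e_i/10$ for $i\le2K$, where the $\mathbf e_i$ are coordinate vectors. The balls of radius $2\delta_{j+1}$ around them are disjoint and lie in $B(\xi_v,\delta_j/8)$. So the functions $\chi_v=\chi((\cdot-\xi_v)/\delta_j)$ have pairwise disjoint supports. We call $\{\frac14\le|\xi-\xi_v|/\delta_j\le1\}$ the *shell* of $v$.

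Index the children of each node by $\{0,1\}\times\{1,\dots,K\}$. A node of generation $j\ge1$ is then a word $((b_1,i_1),\dots,(b_j,i_j))$. Give it the label $k=(b_1\cdots b_j,i_j)$, and put
$$f_k=\sigma_j\sum_{v\text{ with label }k}\chi_v,\qquad\sigma_j=(4\cdot100^m)^{-j}.$$
There are $2^jK$ labels of generation $j$, each with $\|f_k\|_{C^m}\le C4^{-j}$, where $C$ does not depend on $j$. Hence $\sum_k\|f_k\|_{C^m}<\infty$.

Let $\varepsilon_1$ be a small absolute constant, fixed in Step 4. Define
$$T_j=\frac{\varepsilon_1}{\sigma_j^2},\qquad s_1=0,\qquad t_j=s_j+T_j,\qquad s_{j+1}=t_j+T_j,\qquad A_j^{1-r}=\frac{rdT_j}{\delta_j^2}.$$
Put $c_r=\frac125^{-1/r}$ and $\kappa=5^{-1/r}c_rA_{j-1}/A_j$. The number $\kappa$ depends only on $r$ and $m$.

*Step 2: good labels.* For a label $k$ of generation $j$, put
$$G_t=\exp\big(\sigma_j(\beta_k(t)-\beta_k(s_j))-\tfrac12\sigma_j^2(t-s_j)\big),\qquad R_t=1-\frac6{T_j}\int_{s_j}^t(\kappa G_u)^{r-1}\,du.$$
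Call $k$ *good* if:

- (i) $\sigma_j|\beta_k(t)-\beta_k(t_{j-1})|\le\varepsilon_1$ on $[t_{j-1},s_j]$ (no condition if $j=1$);
- (ii) $R_{s_{j+1}}\ge\frac34$;
- (iii) $\kappa G_t\ge1$ and $\sigma_j|\beta_k(t)-\beta_k(t_j)|\le\varepsilon_1$ on $[t_j,s_{j+1}]$.

These conditions hold in a uniform neighbourhood of a path that is constant before $s_j$, rises quickly to a high level, and then stays constant. By Brownian scaling, they have probability at least some $p_1=p_1(r,m)>0$.

Call a binary word *open* if at least one of its $K$ labels is good. These events are independent, and each has probability at least $1-(1-p_1)^K$. Choose $K$ so large that, with probability at least $1-\varepsilon$, the binary tree has an infinite open path starting in generation $1$. On this event there is an infinite line of descent $v_1,v_2,\dots$ with good labels.

Take $x\ge c_rA_0$ on the initial ball. We show by induction that
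$$X_{s_j}\ge c_rA_{j-1}\quad\text{on the shell of }v_j. \tag{3.19}$$
Since $s_j\to\infty$, this proves the theorem. Assume (3.19) for some $j$. Below, spatial derivatives refer to the coordinate $y=(\xi-\xi_{v_j})/\delta_j$. Both subsolutions will be multiples of a positive part $z_+$. By Kato's inequality $\Delta u_+\ge1_{\{u>0\}}\Delta u$, it suffices to check (3.18) on $\{z>0\}$.

*Step 3: growth in the shell.* Define the $C^{1,1}$ function
$$\Theta(u)=\begin{cases}e^u-1,&u\le1,\\2e-1-e^{2-u},&u>1.\end{cases}$$
It is bounded above by $5$. For $t\in[s_j,s_{j+1}]$ put
$$u=d\,(R_t-|y|^2),\qquad h=5(4|y|)^{3-d},\qquad z=\Theta(u)-h,\qquad\psi=(\kappa A_j)^rz_+.$$
The function $\psi$ is supported in the shell, where $e^{V_t-V_{s_j}}=G_t$. Also $\psi^{1/r}\le c_rA_{j-1}$. By the definitions of $R$ and $A_j$, (3.18) reduces to
$$d^2\big(4|y|^2\Theta''(u)-2\Theta'(u)\big)+(d-3)|y|^{-2}h\ge-6d^2\,\Theta'(u)\,z^{1/r-1}.$$
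The first term is always at least $-6d^2\Theta'(u)$. For large $d$, the inequality holds on $\{z>0\}$ in each of three cases.

- If $u\le1$, then $|y|^2\ge\frac12$ by (ii), and $\Theta''=\Theta'$. So the left side is nonnegative.
- If $h\ge\frac12$, then $|y|\le\frac12$ and $u\ge d/2$. So the left side is at least $\frac{d-3}2-6d^2e^{2-d/2}\ge0$.
- If $u>1$ and $h<\frac12$, then $z\ge1$, and the bound on the first term suffices.

For $\frac25\le|y|\le\frac12$ we have $z\ge1$. Lemma 3.9 on $\{|y|<2\}$ and condition (iii) give
$$X_t\ge A_j\quad\text{for }\tfrac25\le|y|\le\tfrac12,\ t\in[t_j,s_{j+1}]. \tag{3.20}$$

*Step 4: transfer to the next shell.* Put $y_i=\mathbf e_i/10$. Let $a_i=1/800$ for the child $v_{j+1}$, and $a_i=1/50$ for the other children. On $D=\{|y|<\frac12\}$ and for $t\in[t_j,s_{j+1}]$, put
$$z=|y|^2-\frac14+\frac{t-t_j}{2T_j}-\sum_{i\le2K}\Big(\frac{a_i}{|y-y_i|}\Big)^{d-2},\qquad\psi=A_j^rz_+.$$
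Then $z\le\frac12$, and $\psi=0$ at time $t_j$. Moreover, $z<0$ near each closed ball $\overline B(y_i,a_i)$. So on $\{z>0\}$ we have $\Delta z=2d$, and only the noises of $v_j$ and $v_{j+1}$ act there.

By (iii) for $v_j$ and (i) for $v_{j+1}$, the function $U_t=V_t-V_{t_j}$ satisfies
$$|U|+|\nabla U|+d^{-1}|\Delta U|\le C\varepsilon_1\quad\text{on }\{z>0\},$$
with an absolute constant $C$. On the supports of $\chi_{v_j}$ and $\chi_{v_{j+1}}$, every ratio $a_i/|y-y_i|$ is at most $\frac58$. So on these supports the sum in $z$ and its gradient tend to zero as $d\to\infty$. In particular $|\nabla z|\le2$ there for large $d$.

For a small absolute $\varepsilon_1$ we therefore have, on $\{z>0\}$, both $e^{|U|}\le2$ and
$$e^{-U}\Delta(e^{rU}z)=e^{(r-1)U}\big(2d+2r\nabla U\cdot\nabla z+z(r\Delta U+r^2|\nabla U|^2)\big)\ge d.$$
Since $\partial_t\psi^{1/r}\le A_j/(rT_j)=dA_j^r/\delta_j^2$, inequality (3.18) holds. Also $e^U\psi^{1/r}\le A_j$, so (3.20) supplies the boundary condition of Lemma 3.9.

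At time $s_{j+1}$ we have $z\ge\frac15$ on the shell of $v_{j+1}$, for large $d$. The lemma gives $X_{s_{j+1}}\ge c_rA_j$ there. This is (3.19) for $j+1$. ∎

## References

[1] H. W. Alt, S. Luckhaus, *Quasilinear elliptic-parabolic differential equations*, Math. Z. 183 (1983), 311–341.

[2] V. Barbu, G. Da Prato, M. Röckner, *Finite time extinction for solutions to fast diffusion stochastic porous media equations*, C. R. Math. Acad. Sci. Paris 347 (2009), 81–84.

[3] V. Barbu, G. Da Prato, M. Röckner, *Stochastic porous media equations and self-organized criticality*, Comm. Math. Phys. 285 (2009), 901–923.

[4] V. Barbu, G. Da Prato, M. Röckner, *Finite time extinction of solutions to fast diffusion equations driven by linear multiplicative noise*, J. Math. Anal. Appl. 389 (2012), 147–164.

[5] V. Barbu, M. Röckner, *Stochastic porous media equations and self-organized criticality: convergence to the critical state in all dimensions*, Comm. Math. Phys. 311 (2012), 539–555.

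[6] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge Univ. Press, 1989.

[7] W. Fan, W. Hong, W. Liu, *Generalized Yosida approximation and multi-valued stochastic evolution inclusions*, arXiv:2502.11640.

[8] B. Gess, *Finite time extinction for stochastic sign fast diffusion and self-organized criticality*, Comm. Math. Phys. 335 (2015), 309–344.

[9] W. Hong, S. Li, W. Liu, *Stochastic PDEs with generalized coercivity: global well-posedness and finite time extinction*, arXiv:2407.06840.

[10] N. V. Krylov, *A relatively short proof of Itô's formula for SPDEs and its applications*, Stoch. PDE: Anal. Comp. 1 (2013), 152–174.

[11] M. Röckner, F.-Y. Wang, *General extinction results for stochastic partial differential equations and applications*, J. London Math. Soc. 87 (2013), 545–560; arXiv:1110.0896.

[12] J. L. Vázquez, *Smoothing and Decay Estimates for Nonlinear Diffusion Equations*, Oxford Univ. Press, 2006.
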